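\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LH}{\Delta_{\mathbb{H}}}
\newcommand{\Fa}{F_\alpha}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the rigidity of gauge balls\\ for overdetermined problems in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We give a short proof of a theorem of Martino and Tralli, which singles out the gauge balls among the cylindrically symmetric domains of $\HH^n$ by means of Serrin-type problems depending on a parameter $\alpha$. Once the model solution is subtracted, their P-function becomes a harmonic function plus the weighted squared gradient of a Euclidean harmonic function. It is then bounded and subharmonic for elementary reasons. The proof covers the whole range $0<\alpha\leq4$ in every dimension, and it applies to all $S^1$-invariant domains of $\HH^2$. In the latter class there are solutions other than gauge balls when $\alpha=4$, so the toric version of their theorem needs one more hypothesis at this endpoint.}

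\section{Introduction}

\noindent Let $n\geq1$, and write the points of $\R^{2n+1}$ as $\xi=(x,t)\in\R^{2n}\times\R$. This note is about the shape of the bounded domains $\Omega$ in which one can solve
\begin{equation}\label{problem}
\begin{cases}
\Delta_xu+4|x|^2\de_t^2u+4\la Jx,\nabla_x\de_tu\ra=(2n+\alpha)\Fa&\text{in }\Omega,\\
u=0&\text{on }\de\Omega,\\
|\nabla_xu+2(\de_tu)Jx|=c\,\Fa^{1/2}&\text{on }\de\Omega,
\end{cases}
\end{equation}
where $c>0$, $0<\alpha\leq4$, and
$$
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad
\Fa=|x|^2\rho^{\alpha-4},\qquad \rho=(|x|^4+t^2)^{1/4}.
$$
Martino and Tralli introduced this family in \cite{MT} as a sub-Riemannian counterpart of Serrin's problem \cite{Se}. All our references to \cite{MT} are to the arXiv version of October 2023.

\vskip 0.3cm

\noindent The geometry behind \eqref{problem} is that of the Heisenberg group $\HH^n$, that is, $\R^{2n+1}$ with the product $(x,t)\circ(x',t')=(x+x',t+t'+2\la Jx,x'\ra)$. Its homogeneous dimension is $Q=2n+2$. We set
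$$
X_j=\de_{x_j}+2(Jx)_j\de_t,\qquad D_Hu=(X_1u,\dots,X_{2n}u),\qquad \LH=\sum_{j=1}^{2n}X_j^2 .
$$
The left-hand sides of the first and third lines of \eqref{problem} are then $\LH u$ and $|D_Hu|$. The \emph{gauge balls} are the sets $B_R(\xi_0)=\{\xi:\rho(\xi_0^{-1}\circ\xi)<R\}$. Away from the origin one has the classical formulas
\begin{equation}\label{model}
|D_H\rho|=\frac{|x|}{\rho}\leq1,\qquad \LH\frac{\rho^\alpha}{\alpha}=m\Fa,\qquad\text{where } m:=2n+\alpha=Q+\alpha-2 .
\end{equation}
Accordingly, $(\rho^\alpha-c^2)/\alpha$ solves \eqref{problem} in $B_R(0)$ with $R=c^{2/\alpha}$. If $\alpha=4$, this solution can be translated along the $t$-axis.

\vskip 0.3cm

\noindent A set $\Omega$ is \emph{cylindrically symmetric} if the condition $(x,t)\in\Omega$ depends only on $|x|$ and $t$. Our first aim is a simple proof of the following statement. The terms \emph{competitor set} and \emph{solution} are defined in Section \ref{sec2}.

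\begin{theorem}\label{T1}
Let $n\geq1$, $0<\alpha\leq4$ and $c>0$. If \eqref{problem} has a solution in a cylindrically symmetric competitor set $\Omega\subset\HH^n$, then $\Omega=B_R((0,t_0))$ with $R=c^{2/\alpha}$ and $t_0\in\R$. Moreover $t_0=0$ if $\alpha<4$.
\end{theorem}

This contains \cite[Theorem 1.1]{MT}, where $\alpha>2$ for $n=1$ and $\alpha>\frac34$ for $n\geq2$. The smaller values of $\alpha$ are reached in \cite{MT} only under an a priori assumption on an auxiliary function. The case $\alpha=4$ was also obtained by Garofalo and Vassilev \cite{GV}, who deduced it from a Euclidean symmetry theorem.

\vskip 0.3cm

\noindent In $\HH^2$ less symmetry is needed. A set $\Omega$ is \emph{toric symmetric} if the condition $(x,t)\in\Omega$ depends only on $t$ and on the numbers $s_k=x_k^2+x_{n+k}^2$, $1\leq k\leq n$. It is \emph{circular} if it is invariant under the maps $(x,t)\mapsto(e^{\theta J}x,t)$, $\theta\in\R$. Toric symmetric sets are circular. For $n=2$ we put $\zeta_k=x_k+ix_{k+2}$, and we denote the Hopf map by
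$$
\Phi:\R^4\to\R^3,\qquad \Phi(x)=\big(|\zeta_1|^2-|\zeta_2|^2,\ 2\operatorname{Re}\zeta_1\bar\zeta_2,\ 2\operatorname{Im}\zeta_1\bar\zeta_2\big).
$$

\begin{theorem}\label{T2}
Let $0<\alpha\leq4$ and $c>0$. Suppose that \eqref{problem} has a solution in a circular competitor set $\Omega\subset\HH^2$.
\begin{itemize}
\item[(i)] If $\alpha<4$, then $\Omega=B_R(0)$ with $R=c^{2/\alpha}$.
\item[(ii)] If $\alpha=4$, then for some $y_0\in\R^3$ and $t_0\in\R$
\begin{equation}\label{tori}
\Omega=\big\{(x,t):|\Phi(x)-y_0|^2+(t-t_0)^2<c^2\big\}.
\end{equation}
If in addition $\overline\Omega$ meets the $t$-axis, and $\Omega$ has an interior tangent gauge ball at each characteristic point, then $\Omega=B_{\sqrt c}((0,t_0))$.
\end{itemize}
\end{theorem}

According to \cite[Theorem 1.2]{MT}, a toric symmetric domain of $\HH^2$ carrying a solution is a gauge ball whenever $\frac34<\alpha\leq4$. Part (i) contains this assertion for $\alpha<4$. \emph{For $\alpha=4$ the assertion is false as stated}: Example \ref{ex} gives a domain which satisfies all of its hypotheses and is not a gauge ball. Tangent gauge balls are already assumed in \cite{MT}, so part (ii) shows that it is enough to add the hypothesis that $\overline\Omega$ meets the $t$-axis.

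\vskip 0.3cm

\noindent As in \cite{MT}, we follow Weinberger's scheme \cite{We}. The P-function
$$
v=\frac{|D_Hu|^2}{\Fa}-\alpha u
$$
and the identity for its weighted mean (Lemma \ref{mean}) are due to Martino and Tralli. The difficulty is to prove that $v$ is subharmonic and to control it near the $t$-axis. In \cite{MT} the first task rests on a long sum-of-squares identity. The second uses subelliptic Calder\'on--Zygmund and Schauder estimates and the theory of polar sets, and it causes the lower bounds on $\alpha$. We settle both by writing $v$ in terms of the smooth $\LH$-harmonic function $h=u-\rho^\alpha/\alpha$. In suitable variables $z\in\R^{n+2}$, $h$ is harmonic in the ordinary sense and
$$
v=\big(4\la z,\nabla h\ra-\alpha h\big)+4|z|^{2-\frac\alpha2}|\nabla h|^2 .
$$
The bracket is harmonic, the last term is subharmonic by the completion of one square, and both are bounded. Besides calculus, we use only H\"ormander's hypoellipticity theorem.

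Several ingredients have earlier sources. The passage from cylindrical functions to functions on $\R^{n+2}$ comes from \cite{GV}; see also \cite{DGGSV}. The use of $\Phi$ to relate the Laplacians of $\R^4$ and $\R^3$ is the classical Kustaanheimo--Stiefel transformation \cite{KS}. For the torsion problem, the subtraction of the model solution is a familiar device; see for instance \cite{MP}. Finally, for $\alpha<4$ the Euclidean form of \eqref{problem} belongs to a family of weighted problems which Accornero and Ciraolo \cite[Theorem 1.2]{AC} treat by integral identities and Bakry--\'Emery curvature, under a priori bounds on the solution. We do not use their result.

\vskip 0.3cm

\noindent Section \ref{sec2} contains the hypotheses, the regularity of $h$ and the integral identity. Section \ref{sec3} deals with the P-function. The two theorems are proved in Section \ref{sec4}, which ends with the counterexample.

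\subsection{Motivations}

The value $\alpha=2$ has a meaning in potential theory. For this value, solvability of \eqref{problem} forces two weighted averages of each $\LH$-harmonic function, one over $\Omega$ and one over $\de\Omega$, to coincide. The weights are those of Gaveau's mean value formulas on gauge balls \cite{Ga}. This link is explained in \cite[Section 1.1]{MT} and \cite{Tr}. In $\HH^1$ the value $\alpha=2$ lies just outside the range of \cite[Theorem 1.1]{MT}, which is one reason to look for an argument that needs no estimates at the origin.

\section{Preliminaries: assumptions and an integral identity}\label{sec2}

A \emph{competitor set} is a nonempty, bounded, connected open set $\Omega\subset\HH^n$ with smooth boundary, such that $0\notin\de\Omega$ if $\alpha<4$. We write $\nu$ for its Euclidean outer unit normal. A point of $\de\Omega$ is \emph{characteristic} if $\la X_j,\nu\ra=0$ there for all $j$. A \emph{solution} of \eqref{problem} is a function $u\in L^1_{\rm loc}(\Omega)$ which satisfies the equation in the sense of distributions, is smooth up to the boundary near $\de\Omega$, and satisfies both boundary conditions pointwise.

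These hypotheses follow from those of \cite[Section 2]{MT}, where one also requires tangent gauge balls around characteristic points, and $0\in\Omega$ if $\alpha<4$. The Dirichlet condition is imposed there by asking that $u$ lie in the Folland--Stein space $H^1_0(\Omega,X)$. For $u$ smooth near $\de\Omega$, integration by parts then gives $u\la X_j,\nu\ra=0$ on $\de\Omega$. Hence $u=0$ on $\de\Omega$, since the non-characteristic points are dense by the bracket condition.

\vskip 0.3cm

\noindent The fields $X_j$ and their commutators span $\R^{2n+1}$ at each point. By H\"ormander's theorem \cite{Ho}, every distribution annihilated by $\LH$ in an open set is therefore smooth there. We also note that $\LH f\leq0$ at an interior maximum point of a $C^2$ function $f$. Applied to $\pm f+\varepsilon|x|^2$, this shows that an $\LH$-harmonic function $f\in C(\overline\Omega)$ which vanishes on $\de\Omega$ is zero.

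The generator of the dilations, $Z=\la x,\nabla_x\ra+2t\de_t$, satisfies
\begin{equation}\label{Z}
Z\rho=\rho,\qquad \LH Z=(Z+2)\LH,\qquad \dv(\Fa Z)=m\Fa .
\end{equation}
Here $\dv$ is the Euclidean divergence, for which $\dv X_j=0$ and $\dv Z=Q$.

The singularity at the origin, which is present only for $\alpha<4$, does not affect the divergence theorem. Indeed, let $V=\sum_ja_jX_j+bZ$ be smooth on $\overline\Omega\smallsetminus\{0\}$, with $\dv V\in L^1(\Omega)$ and $|a|+\rho|b|\leq C/\rho$. Then
\begin{equation}\label{div}
\int_\Omega\dv V\,d\xi=\int_{\de\Omega}\la V,\nu\ra\,d\sigma .
\end{equation}
To see this, apply the usual theorem to $\eta(\rho/\varepsilon)V$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. By \eqref{model} and \eqref{Z} we have $|V\rho|\leq C/\rho$. Thus the term containing $\eta'$ is $O(\varepsilon^{Q-2})$, which tends to $0$.

\begin{lemma}\label{smooth}
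Let $u$ solve \eqref{problem} in a competitor set $\Omega$, and put $h=u-\rho^\alpha/\alpha$. Then $h\in C^\infty(\overline\Omega)$ and $\LH h=0$. If $A$ is an orthogonal matrix commuting with $J$, and $(x,t)\mapsto(Ax,t)$ preserves $\Omega$, then $h(Ax,t)=h(x,t)$.
\end{lemma}

\begin{proof}
Let $w=\rho^\alpha/\alpha$ and $\psi\in C_0^\infty(\Omega)$. We have $|D_Hw|\leq\rho^{\alpha-1}$, and $\Fa\leq\rho^{\alpha-2}$ is integrable on $\Omega$. So \eqref{div} applies with $a=\psi D_Hw-wD_H\psi$ and $b=0$. It shows that $\LH w=m\Fa$ holds in the sense of distributions in $\Omega$. Hence $\LH h=0$, and $h$ is smooth in $\Omega$. Near $\de\Omega$ both $u$ and $w$ are smooth.

The map $(x,t)\mapsto(Ax,t)$ commutes with $\LH$ and preserves $\rho$. Therefore $h(Ax,t)-h(x,t)$ is $\LH$-harmonic and vanishes on $\de\Omega$, and so it is zero.
\end{proof}

The next identity is of Pohozaev type, in the sense of \cite{GL}, and needs no symmetry. It is the one found in \cite{MT}, and we derive it from a single vector field.

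\begin{lemma}\label{mean}
If $u$ solves \eqref{problem} in a competitor set $\Omega$, then
$$
\int_\Omega(v-c^2)\Fa\,d\xi=\int_\Omega\big(|D_Hu|^2-(\alpha u+c^2)\Fa\big)\,d\xi=0 .
$$
\end{lemma}

\begin{proof}
By \eqref{Z} and Lemma \ref{smooth}, the function $k=Zu-\alpha u=Zh-\alpha h$ is smooth on $\overline\Omega$ and $\LH$-harmonic. Let
$$
V=\sum_{j=1}^{2n}\big((k+mu)X_ju-uX_jk\big)X_j-(mu+c^2)\Fa Z .
$$
Away from the origin,
\begin{align*}
\dv V&=(k+mu)m\Fa+m|D_Hu|^2-m\Fa Zu-(mu+c^2)m\Fa\\
&=m\big(|D_Hu|^2-(\alpha u+c^2)\Fa\big).
\end{align*}
Since $u$ is bounded and $|D_Hu|\leq C+\rho^{\alpha-1}$, formula \eqref{div} applies. On $\de\Omega$ we have $u=0$, so that $k=Zu=\la Z,\nu\ra\de_\nu u$ and $X_ju=\la X_j,\nu\ra\de_\nu u$. Consequently
$$
\la V,\nu\ra=\la Z,\nu\ra\big(|D_Hu|^2-c^2\Fa\big)=0\qquad\text{on }\de\Omega,
$$
and the lemma follows.
\end{proof}

\section{The P-function for domains with partial symmetries}\label{sec3}

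From now on, $\Omega$ is a competitor set and we are in one of the following two cases. In each we say when a point $z=(y,t)\in\R^{n+1}\times\R$ \emph{corresponds} to $\xi=(x,t)$.
\begin{itemize}
\item[(C)] $\Omega$ is cylindrically symmetric and $n\geq1$. The correspondence is $|y|=|x|^2$.
\item[(S)] $\Omega$ is circular and $n=2$. The correspondence is $y=\Phi(x)$.
\end{itemize}
Recall that $\Phi$ is onto, that $|\Phi(x)|=|x|^2$, and that the fibres of $\Phi$ are the orbits of $e^{\theta J}$. In both cases, then, $|z|=\rho(\xi)^2$. We call a function \emph{symmetric} if it depends only on $(|x|,t)$ in case (C), and only on $(\Phi(x),t)$ in case (S). The orthogonal matrices commuting with $J$ form the group $U(n)$, which is transitive on spheres and contains $e^{\theta J}$. By Lemma \ref{smooth}, $h$ and $u$ are therefore symmetric.

Let $\Omega_0=\Omega\smallsetminus\{x=0\}$, and let $D\subset\R^{n+2}\smallsetminus\{y=0\}$ be the set of points corresponding to points of $\Omega_0$. A symmetric function $f$ on $\Omega_0$ defines a function $\hat f$ on $D$ by $\hat f(z)=f(\xi)$. The symbols $\nabla$ and $\Delta$ without subscript refer to the variable $z$.

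\begin{lemma}\label{reduction}
The set $D$ is open and connected. If $f\in C^\infty(\Omega_0)$ is symmetric, then $\hat f\in C^\infty(D)$, and at corresponding points
\begin{equation}\label{dictionary}
\LH f=4|x|^2\Delta\hat f,\qquad |D_Hf|^2=4|x|^2|\nabla\hat f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Removing a line does not disconnect a domain of $\R^{2n+1}$, so $\Omega_0$ is connected. Hence so is $D$, which is a continuous image of $\Omega_0\times S^n$ in case (C) and of $\Omega_0$ in case (S). A symmetric $f$ satisfies $\la Jx,\nabla_xf\ra=0$, whence
$$
\LH f=\Delta_xf+4|x|^2\de_t^2f,\qquad |D_Hf|^2=|\nabla_xf|^2+4|x|^2(\de_tf)^2 .
$$
It remains to compare the derivatives in $x$ and in $y$.

In case (C), write $f=W(s,t)$ with $s=|x|^2=|y|>0$. Clearly $D$ is open and $\hat f=W(|y|,t)$ is smooth. Since $y\in\R^{n+1}$,
$$
\Delta_xf=4s\Big(W_{ss}+\frac nsW_s\Big)=4s\,\Delta_y\hat f,\qquad
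|\nabla_xf|^2=4sW_s^2=4s\,|\nabla_y\hat f|^2 .
$$

In case (S), the gradients of the three components of $\Phi$ are
$$
2(x_1,-x_2,x_3,-x_4),\qquad 2(x_2,x_1,x_4,x_3),\qquad 2(-x_4,x_3,x_2,-x_1).
$$
Thus $\Delta_x\Phi_i=0$ and $\la\nabla_x\Phi_i,\nabla_x\Phi_j\ra=4|x|^2\delta_{ij}$. In particular $\Phi$ is a submersion for $x\neq0$, so $D$ is open and $\hat f$ is smooth. The chain rule gives $\Delta_xf=4|x|^2\Delta_y\hat f$ and $|\nabla_xf|^2=4|x|^2|\nabla_y\hat f|^2$.
\end{proof}

The only differential inequality we need is the following Euclidean one. The matrix bound in its proof is the one used by Stein and Weiss \cite{SW} to study powers of harmonic gradients.

\begin{lemma}\label{key}
Let $N\geq3$ and $0\leq\gamma<N$, and let $g$ be harmonic in an open subset of $\R^N\smallsetminus\{0\}$. Then $\Delta(|z|^\gamma|\nabla g|^2)\geq0$. At a point where equality holds, $\nabla^2g=0$ if $\gamma=0$, and $\nabla g=0$ if $\gamma>0$.
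\end{lemma}

\begin{proof}
Put $H=\nabla^2g$, $e=z/|z|$ and $p=\nabla g/|z|$, and let $\|H\|$ be the Frobenius norm. As $H$ has zero trace, its eigenvalues satisfy
$$
\lambda_i^2=\Big(\sum_{j\neq i}\lambda_j\Big)^2\leq(N-1)\big(\|H\|^2-\lambda_i^2\big).
$$
Hence $|He|\leq\kappa\|H\|$ with $\kappa^2=(N-1)/N$. By the product rule,
\begin{align*}
|z|^{-\gamma}\Delta\big(|z|^\gamma|\nabla g|^2\big)
&=2\|H\|^2+4\gamma\la He,p\ra+\gamma(\gamma+N-2)|p|^2\\
&\geq2\big(\|H\|-\gamma\kappa|p|\big)^2+\frac{\gamma(N-2)(N-\gamma)}{N}\,|p|^2 .
\end{align*}
All the assertions follow from the last line.
\end{proof}

\begin{corollary}\label{P}
Let $u$ solve \eqref{problem} with $0<\alpha\leq4$, in case {\rm(C)} or {\rm(S)}. Then $v$ is bounded in $\Omega_0$ and $\LH v\geq0$ there. If $\LH v\equiv0$ in $\Omega_0$, then $\hat h$ is constant when $\alpha<4$, and affine when $\alpha=4$.
\end{corollary}

\begin{proof}
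Let $\gamma=2-\frac\alpha2\in[0,2)$. By Lemmas \ref{smooth} and \ref{reduction}, $\hat h$ is harmonic in $D$. Moreover
$$
\Fa=|x|^2|z|^{-\gamma},\qquad \hat u=\frac{|z|^{2-\gamma}}{\alpha}+\hat h,\qquad \nabla\hat u=\frac12|z|^{-\gamma}z+\nabla\hat h .
$$
By \eqref{dictionary}, $v$ is symmetric and
\begin{equation}\label{split}
\hat v=4|z|^\gamma|\nabla\hat u|^2-\alpha\hat u=\big(4\la z,\nabla\hat h\ra-\alpha\hat h\big)+4|z|^\gamma|\nabla\hat h|^2 .
\end{equation}
The bracket is harmonic. Lemma \ref{key} with $N=n+2$, together with \eqref{dictionary}, gives $\LH v\geq0$. Since $D$ is connected, it also gives the assertion about equality.

For the boundedness, note that $h\in C^\infty(\overline\Omega)$ is even in $x$. Extend it to a function in $C_0^\infty(\R^{2n+1})$, and replace the extension by its even part in $x$. Then $\nabla_xh(0,t)=0$ for all $t$, so $|D_Hh|\leq C|x|$. By \eqref{dictionary}, $\nabla\hat h$ is bounded in $D$. By \eqref{split}, so is $\hat v$.
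\end{proof}

\section{Main results}\label{sec4}

Both theorems of the Introduction come from the next one.

\begin{theorem}\label{T3}
Let $u$ solve \eqref{problem} with $0<\alpha\leq4$, in case {\rm(C)} or {\rm(S)}. There is a point $z_0=(y_0,t_0)\in\R^{n+2}$, with $z_0=0$ if $\alpha<4$ and with $y_0=0$ in case {\rm(C)}, such that $\Omega=\{U<0\}$ and $u=U$ in $\Omega$. Here
$$
U(\xi)=\frac{|z-z_0|^{\alpha/2}-c^2}{\alpha}\qquad(\xi\in\HH^n,\ z\text{ corresponding to }\xi).
$$
\end{theorem}

\begin{proof}
The function $v$ is continuous on $\overline\Omega\smallsetminus\{x=0\}$, and it equals $c^2$ on $\de\Omega\smallsetminus\{x=0\}$. For $\varepsilon>0$ set
$$
v_\varepsilon=v+\varepsilon\big(\log|x|+|x|^2\big).
$$
By Corollary \ref{P}, $v_\varepsilon\to-\infty$ uniformly as $x\to0$, and
$$
\LH v_\varepsilon\geq\varepsilon\Big(\frac{2n-2}{|x|^2}+4n\Big)>0\qquad\text{in }\Omega_0 .
$$
So $v_\varepsilon$ attains its maximum at a point of $\de\Omega\smallsetminus\{x=0\}$, and $v_\varepsilon\leq c^2+C\varepsilon$. Letting $\varepsilon\to0$ we get $v\leq c^2$ in $\Omega_0$. Since $\Fa>0$ there, Lemma \ref{mean} forces $v\equiv c^2$ in $\Omega_0$.

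Now the last part of Corollary \ref{P} applies. It gives $\hat u=|z-z_0|^{\alpha/2}/\alpha+d$ in $D$ for some constant $d$, with $z_0=0$ if $\alpha<4$. In case (C) the function $\hat u$ is even in $y$, so $y_0=0$. The first equality in \eqref{split} yields $c^2=\hat v=-\alpha d$. Hence $u=U$ in $\Omega_0$, and by continuity in $\overline\Omega$.

It remains to identify $\Omega$. The function $U$ vanishes on $\de\Omega$. It has no local maximum, as one sees by restricting it to vertical lines. Therefore $\Omega$ is contained in $E=\{U<0\}$, and $E$ does not meet $\de\Omega$. Finally, $E$ is connected. In case (C) it is the gauge ball with centre $(0,t_0)$ and radius $c^{2/\alpha}$. In case (S) it is the preimage of a Euclidean ball under $(x,t)\mapsto(\Phi(x),t)$, which is a proper surjection with connected fibres. We conclude that $\Omega=E$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
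If $y_0=0$, then $\{U<0\}=B_R((0,t_0))$ with $R=c^{2/\alpha}$. Thus Theorem \ref{T3} contains Theorem \ref{T1}, Theorem \ref{T2}(i) and formula \eqref{tori}. We only have to show that $y_0=0$ under the additional hypotheses of Theorem \ref{T2}(ii).

Since $\overline\Omega$ meets the $t$-axis, $|y_0|\leq c$. If $|y_0|=c$, then $(0,t_0)\in\de\Omega$ and $\Omega$ is centrally symmetric about this point, which is impossible for a smooth domain. So $|y_0|<c$. Put $t_*=t_0+(c^2-|y_0|^2)^{1/2}$. The point $\xi_*=(0,t_*)$ lies on $\de\Omega$ and the normal there is vertical, so $\xi_*$ is characteristic. Let
$$
B=B_r((x',t'))=\big\{|x-x'|^4+(t-t'-2\la Jx',x\ra)^2<r^4\big\}\subset\Omega
$$
be tangent to $\de\Omega$ at $\xi_*$. The normal to $\de B$ at $\xi_*$ is vertical, that is, $|x'|^2x'+(t_*-t')Jx'=0$. As $x'\perp Jx'$, this gives $x'=0$. Near $\xi_*$ the surface $\de B$ is then a graph $t=t_*+O(|x|^4)$, on which
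$$
0\geq4U=-2\la\Phi(x),y_0\ra+O(|x|^4).
$$
Choosing $x$ with $\Phi(x)=-\varepsilon y_0$ and letting $\varepsilon\to0^+$, we obtain $y_0=0$.
\end{proof}

We finish by showing that, for $\alpha=4$, the hypothesis on the $t$-axis cannot be dropped.

\begin{example}\label{ex}
Let $n=2$, $\alpha=4$ and $a>c$. Recall that $s_k=x_k^2+x_{k+2}^2$, and set
$$
u=\frac14\Big((s_1+s_2)^2-2a(s_1-s_2)+a^2+t^2-c^2\Big),\qquad \Omega=\{u<0\}.
$$
This is the set \eqref{tori} with $y_0=(a,0,0)$ and $t_0=0$. It is bounded, connected and toric symmetric. Since $\hat u=\frac14(|z-z_0|^2-c^2)$ on $\R^4$, the formulas \eqref{dictionary} give
$$
\LH u=8|x|^2=mF_4,\qquad |D_Hu|^2=|x|^2(4u+c^2).
$$
On $\overline\Omega$ we have $|x|^2=|\Phi(x)|\geq a-c>0$, and so $|D_Hu|=c|x|>0$ on $\de\Omega$. Hence $\de\Omega$ is smooth and has no characteristic points, and the polynomial $u$ solves \eqref{problem}. All the hypotheses of \cite[Theorem 1.2]{MT} hold. However, $\Omega$ is invariant under $x\mapsto-x$ and misses the $t$-axis, so it is not convex, whereas every gauge ball is convex. After a change of normalization, $\Omega$ also gives a negative answer to Problem 1 of \cite{GV}, as formulated there, for $p=2$ in $\HH^2$.
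\end{example}

The step of \cite{MT} that loses these solutions is in the proof of its Theorem 4.4. In the notation used there, two diagonal entries of the matrix $M$ are written as $s_j(U_{jj}-\frac12)+\frac12U_j$, while the definition of $M$ gives $s_j(U_{jj}-U_j/\sigma)+\frac12U_j$. The two agree when $U_j=\sigma/2$, but only $U_1+U_2=\sigma$ is known at that stage.

\begin{thebibliography}{99}

\bibitem{AC} L. Accornero, G. Ciraolo, \emph{Symmetry and rigidity results for Serrin's overdetermined type problems in weighted Riemannian manifolds}, arXiv:2604.00740 (2026).

\bibitem{DGGSV} F. Dragoni, N. Garofalo, G. Giovannardi, P. Salani, D. Vassilev, \emph{Exterior $p$-capacitary rigidity on groups of Heisenberg type}, arXiv:2611.31493 (2026).

\bibitem{GL} N. Garofalo, E. Lanconelli, \emph{Existence and nonexistence results for semilinear equations on the Heisenberg group}, Indiana Univ. Math. J. 41 (1992), 71--98.

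\bibitem{GV} N. Garofalo, D. Vassilev, \emph{Overdetermined problems in groups of Heisenberg type: conjectures and partial results}, arXiv:2309.12567 (2023).

\bibitem{Ga} B. Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. 139 (1977), 95--153.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{KS} P. Kustaanheimo, E. Stiefel, \emph{Perturbation theory of Kepler motion based on spinor regularization}, J. Reine Angew. Math. 218 (1965), 204--219.

\bibitem{MP} R. Magnanini, G. Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. 69 (2020), 1181--1205.

\bibitem{MT} V. Martino, G. Tralli, \emph{Overdetermined problems for gauge balls in the Heisenberg group}, arXiv:2310.10389 (2023).

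\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{Tr} G. Tralli, \emph{Symmetry problems for gauge balls in the Heisenberg group}, Bruno Pini Math. Anal. Semin. 15 (2024), 79--97.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
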